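\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}

\title{Domatic Partitions of Infinite-Dimensional Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Straus asked whether for each $k$ there is an $n$ such that, given any set $S$ of $n$ integers, we can color the integers with $k$ colors so that every translate of $S$ receives every color. Erd\H{o}s and Lov\'asz~\cite{EL} gave a positive answer in the paper that introduced the Local Lemma. We study versions of this problem in which the color classes must be open or Borel, and answer two questions of Hou~\cite{Hou}. We use standard facts about compact groups, vector bundles, and Borel sets, which can be found in \cite{HM}, \cite{Hus}, and \cite{Kec}, respectively.

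We start with the terminology, which comes from graph theory.

\begin{defn}
Let a group $\Gamma$ act on a set $X$, and let $S \subseteq \Gamma$. A set $U \subseteq X$ is \emph{$S$-dominating} if $Sx \cap U \neq \emptyset$ for all $x \in X$. A \emph{domatic $\kappa$-partition} for $S$ is a family of $\kappa$ many pairwise disjoint $S$-dominating sets, which need not cover $X$. It is \emph{open}, \emph{Borel}, or \emph{Baire measurable} if all of these sets are.
\end{defn}

Unless another action is specified, $\Gamma$ is a compact Polish group acting on itself by left multiplication. Hou determined when infinitely many colors are possible in groups of finite topological dimension.

\begin{thm}[Hou {\cite[Theorem 1.1]{Hou}}]
\label{houthm}
Let $\Gamma$ be a finite-dimensional compact Polish group and let $S \subseteq \Gamma$. Then $S$ has an open domatic $\aleph_0$-partition if and only if it has a Baire measurable one, if and only if $\overline{S}$ is uncountable.
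\end{thm}

The necessity of $\overline{S}$ being uncountable holds in every compact Polish group \cite[Theorem 2.1]{Hou}. The proof of sufficiency uses finite dimension twice: to pack the group with open cells whose boundaries contain few points of any translate of a given finite set, and to apply the Local Lemma to these cells. Hou left the infinite-dimensional case open \cite[Question 2.20]{Hou}. We show that for open partitions the answer depends on the group, and determine exactly how.

Write $\Gamma^0$ for the identity component of $\Gamma$. By the structure theorem for compact connected groups \cite[Theorem 9.24]{HM}, there are a compact connected abelian group $Z_0$, a family $(G_j)_{j \in J}$ of simply connected compact simple Lie groups, and a continuous surjective homomorphism
\[
\theta : Z_0 \times \prod_{j \in J} G_j \rightarrow \Gamma^0
\]
with totally disconnected central kernel. We call the $G_j$ the \emph{simple factors} of $\Gamma$.

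\begin{thm}
\label{mainthm}
The following are equivalent for a compact Polish group $\Gamma$.
\begin{enumerate}[\upshape (1)]
\item There is a bound on the dimensions of the simple factors of $\Gamma$.
\item Every $S \subseteq \Gamma$ with uncountable closure has an open domatic $\aleph_0$-partition.
\item For each $k \in \mathbb N$ there is an $n$ such that every $S \subseteq \Gamma$ with at least $n$ elements has an open domatic $k$-partition.
\item Every $S \subseteq \Gamma$ with uncountable closure has an open domatic $2$-partition.
\end{enumerate}
\end{thm}

Thus Theorem \ref{houthm} remains true for the infinite torus $(\mathbb R/\mathbb Z)^{\mathbb N}$, for every other compact abelian Polish group, and for $\SU(2)^{\mathbb N}$. It fails for $\prod_{n \geq 2} \SU(n)$, where even two open colors may be impossible. We do not address Baire measurable partitions in groups for which (1) fails.

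Hou's second question \cite[Section 4.4]{Hou} concerns a countable group $\Gamma$ with an infinite generating set $S$. It asks whether every free Borel action of $\Gamma$ has a Borel domatic $k$-partition for $S$ for every finite $k$. Some free actions do: Bernshteyn and Frisch~\cite{BF} constructed a free continuous action on a compact space in which every nonempty open set is $S$-dominating. We show that the answer is nevertheless negative, already for $k=3$.

The following elementary facts will be used throughout.

\begin{lem}
\label{basic}
Let $\Gamma$ and $K$ be compact groups and let $S \subseteq \Gamma$.
\begin{enumerate}[\upshape (a)]
\item The $S$-dominating sets do not change if we replace $S$ by a right translate $S\gamma$.
\item An open set is $\overline{S}$-dominating if and only if it is $F$-dominating for some finite $F \subseteq S$.
\item If $\varphi : \Gamma \rightarrow K$ satisfies $\varphi(sx)=\varphi(s)\varphi(x)$ for all $s \in S$ and $x \in \Gamma$, then the preimage of a $\varphi(S)$-dominating set is $S$-dominating.
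\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (c) follow directly from the definition. For (b), if $U$ is open and $\overline{S}x$ meets $U$, then so does $Sx$. So if $U$ is $\overline{S}$-dominating then the open sets $s^{-1}U$ for $s \in S$ cover $\Gamma$, and finitely many of them suffice. The converse is clear.
\end{proof}

Each of (2) and (3) in Theorem \ref{mainthm} implies (4). In Section~\ref{obstruction}, we use a theorem of Borsuk--Ulam type to show that (4) implies (1). In Section~\ref{splitting}, we show that (1) implies (2) and (3). Section~\ref{borel} contains the Borel counterexample, and Section~\ref{questions} some remaining questions.

\section{Encoding Spheres into Large Simple Factors}
\label{obstruction}

In this section, we show that simple factors of unbounded dimension obstruct open domatic partitions. The topological input is the following known fact, which comes from the index computation of Fadell and Husseini~\cite{FH}. (See also \cite{Crabb}.) We include the short proof.

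\begin{lem}
\label{bulem}
Let $\{\pm1\}^m$ act on $\prod_{i=1}^m S^{2^{i-1}}$ by the antipodal map in each coordinate. Every continuous real function $f$ on this space is constant on some orbit.
\end{lem}

\begin{proof}
Let $\lambda_i$ be the tautological line bundle of the $i$th factor of the orbit space $\prod_i \mathbb{RP}^{2^{i-1}}$, and let $t_i=w_1(\lambda_i)$. For nonempty $I \subseteq \{1,\ldots,m\}$, the function
\[
f_I(v)=\sum_{\varepsilon \in \{\pm1\}^m} \Bigl(\prod_{i \in I}\varepsilon_i\Bigr) f(\varepsilon v)
\]
is a section of $\bigotimes_{i \in I}\lambda_i$. If all the $f_I$ vanish at $v$, then $f$ is constant on the orbit of $v$. The top Stiefel--Whitney class of the direct sum of these line bundles is $\prod_I \sum_{i \in I} t_i$. In the lexicographic order with $t_m>\cdots>t_1$, the leading monomial of this polynomial is $\prod_i t_i^{2^{i-1}}$. The mod $2$ cohomology ring of the orbit space is the quotient of $\mathbb F_2[t_1,\ldots,t_m]$ by the monomials $t_i^{2^{i-1}+1}$, so the class is nonzero. Hence the $f_I$ have a common zero.
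\end{proof}

\begin{thm}
\label{negthm}
If the simple factors of a compact Polish group $\Gamma$ have unbounded dimension, then $\Gamma$ has a countable subgroup $S$ with uncountable closure that has no open domatic $2$-partition.
\end{thm}

\begin{proof}
We first find antipodal spheres inside the simple factors.

\begin{lem}
For each $h$, every simply connected compact simple Lie group $G$ of sufficiently large dimension has a noncentral involution $g$ and a continuous map $o : S^h \rightarrow G$ such that $o(-v)=g\,o(v)$ for all $v$.
\end{lem}

\begin{proof}
Take pairwise anticommuting Hermitian matrices $E_0,\ldots,E_h$ of some size $n$ with $E_i^2=I$, as given by a representation of a Clifford algebra. For $v \in S^h$, the matrix $c(v)=\sum_i v_iE_i$ is Hermitian and has square $I$, so it is unitary with determinant $\pm1$. Let
\[
o_0(v)=\operatorname{diag}(c(v),c(v),1) \quad\text{and}\quad g_0=\operatorname{diag}(-I_{2n},1).
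\]
These are elements of $\SU(2n+1)$, and $o_0(-v)=g_0o_0(v)$.

If $\dim G$ is large enough then $G$ is of classical type and its Lie algebra contains $\mathfrak{su}(2n+1)$. So there is a homomorphism $\iota : \SU(2n+1) \rightarrow G$ with finite kernel. Let $o=\iota \circ o_0$ and $g=\iota(g_0)$. If $g$ were central, then the connected set of commutators $[g_0,x]$ for $x \in \SU(2n+1)$ would lie in this finite kernel. Then $g_0$ would be central in $\SU(2n+1)$, which it is not.
\end{proof}

Choose simple factors $G_{j_1},G_{j_2},\ldots$ with distinct indices, together with $g_i \in G_{j_i}$ and $o_i : S^{2^{i-1}} \rightarrow G_{j_i}$ as in the lemma. Identify each $G_j$ with the corresponding subgroup of the domain of $\theta$. No nontrivial element of $\prod_i \{1,g_i\}$ is central, so $\theta$ is injective on this group. Let $S_m$ be the subgroup generated by $\theta(g_1),\ldots,\theta(g_m)$, and let $S=\bigcup_m S_m$. Then $\overline{S}=\theta(\prod_i\{1,g_i\})$ is uncountable.

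Suppose that $U$ and $V$ are disjoint open $S$-dominating sets. By Lemma \ref{basic}(b), both are $S_m$-dominating for some $m$. Let $f(x)$ be the distance from $x$ to the nonempty closed set $\Gamma \setminus U$, in some compatible metric. The map
\[
(v_1,\ldots,v_m) \mapsto \theta(o_1(v_1) \cdots o_m(v_m))
\]
sends each orbit of $\{\pm1\}^m$ onto a coset $S_mx$, since distinct simple factors commute. By Lemma \ref{bulem}, $f$ is constant on such a coset. But $f$ is positive where this coset meets $U$ and zero where it meets $V$, which is a contradiction.
\end{proof}

\section{Splitting Dominating Sets}
\label{splitting}

In this section, we prove the positive half of Theorem \ref{mainthm}. We will use the following consequence of the Local Lemma, but only for groups whose dimension we can fix before choosing the sets to be dominated.

\begin{thm}[Hou {\cite[Theorem 2.12]{Hou}}]
\label{lllthm}
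For each compact Lie group $K$ and all $r,k \geq 1$, there is an $n$ such that for any $F_0,\ldots,F_{r-1} \subseteq K$ of size $n$, there are $k$ pairwise disjoint open subsets of $K$, each of which is $F_i$-dominating for all $i<r$.
\end{thm}

To bring the dimension down, we observe $\Gamma$ through maps into a single unitary group. These maps need not be homomorphisms.

\begin{defn}
Let $P \subseteq \Gamma$. A \emph{$P$-coordinate of degree $N$} is a continuous map $\varphi : \Gamma \rightarrow \U(N)$ such that $\varphi(sx)=\varphi(s)\varphi(x)$ for all $s \in P$ and $x \in \Gamma$.
\end{defn}

The next lemma is the only place where we use the bound on the simple factors. Let $Z$ be the center of $\Gamma^0$.

\begin{lem}
\label{coordlem}
For each $D$ there is an $N$ such that the following hold whenever all simple factors of $\Gamma$ have dimension at most $D$.
\begin{enumerate}[\upshape (a)]
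\item Any two points of $\Gamma^0$ in different cosets of $Z$ are separated by a $\Gamma^0$-coordinate of degree $N$.
\item Any two distinct points of $Z$ are separated by a $Z$-coordinate of degree $N$.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many simply connected compact simple Lie groups of dimension at most $D$, and each has finite center. For each such group and each character of its center, choose a finite-dimensional unitary representation in which the center acts by that character. (Any irreducible constituent of the induced representation will do.) Let $N>D$ be a common multiple of their degrees. By taking direct sums, we may assume that they all have degree $N$.

The continuous surjective homomorphisms $\pi : \Gamma \rightarrow L$ onto compact Lie groups separate points, and satisfy $\pi(\Gamma^0)=L^0$. We make two remarks about such a $\pi$.

First, each simple ideal $\mathfrak g$ of the Lie algebra of $L$ has dimension at most $D$. Indeed, the adjoint action maps $Z_0 \times \prod_j G_j$ onto the adjoint group of $\mathfrak g$, which is simple and centerless. The image of $Z_0$ is trivial, and the image of each $G_j$ is a closed normal subgroup. Since these images generate a dense subgroup, some $G_j$ maps onto the adjoint group.

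Second, suppose that $P \subseteq \Gamma^0$, and that $\varphi_0 : L^0 \rightarrow \U(N)$ is a $\pi(P)$-coordinate on $L^0$. Fix representatives for the finitely many cosets of $L^0$ in $L$, with $1$ representing $L^0$. If $\pi(x)=z\gamma$, where $z \in L^0$ and $\gamma$ is a representative, let $\varphi(x)=\varphi_0(z)$. Then $\varphi$ is a $P$-coordinate that agrees with $\varphi_0 \circ \pi$ on $\Gamma^0$.

For (a), let $s,s' \in \Gamma^0$ with $s^{-1}s' \notin Z$. Choose $\pi$ so that $\pi(s^{-1}s')$ is not central in $L^0$. Then this element acts nontrivially on some simple ideal $\mathfrak g$. The adjoint representation of $L^0$ on $\mathfrak g$, complexified and padded with a trivial representation, is a homomorphism $\varphi_0 : L^0 \rightarrow \U(N)$ separating $\pi(s)$ from $\pi(s')$.

For (b), let $s,s' \in Z$ be distinct. Choose $\pi$ with $\pi(s) \neq \pi(s')$, and a character $\chi$ of the center of $L^0$ separating these points. Write $L^0=(T \times H_1 \times \cdots \times H_b)/\Delta$, where $T$ is a torus, the $H_i$ are simply connected and simple of dimension at most $D$, and $\Delta$ is finite and central. The lift of $\chi$ to the center of the product has the form $\chi_0\chi_1\cdots\chi_b$, where $\chi_0$ is a character of $T$ and each other $\chi_i$ is a character of the center of $H_i$. Let $\rho_i : H_i \rightarrow \U(N)$ be the representation chosen for $\chi_i$, and let
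\[
\varphi_0(t,x_1,\ldots,x_b)=\chi_0(t)\rho_1(x_1)\cdots\rho_b(x_b).
\]
Multiplying the argument by a central element multiplies $\varphi_0$ by the value of the lifted character at that element. This character is trivial on $\Delta$, so $\varphi_0$ descends to $L^0$. There it satisfies $\varphi_0(1)=I$ and $\varphi_0(zx)=\chi(z)\varphi_0(x)$ for central $z$, as required.
\end{proof}

If some coordinate takes many values on a set, we can apply Theorem \ref{lllthm} in $\U(N)$. The main work lies in the opposite case. There the number of coordinates needed to separate $n$ points grows with $n$, possibly linearly, so Theorem \ref{lllthm} does not apply.

\begin{lem}
\label{keylem}
For all $N,B,r,k \geq 1$ there is an $n$ with the following property. Let $\Gamma$ be a compact Polish group and let $P \subseteq \Gamma$. Let $\mathcal C$ be a family of $P$-coordinates of degree $N$ that separates the points of $P$, and suppose that each member of $\mathcal C$ takes at most $B$ values on $P$. If $F_0,\ldots,F_{r-1} \subseteq P$ each have at least $n$ elements, then there are $k$ pairwise disjoint open sets, each of which is $F_i$-dominating for all $i<r$.
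\end{lem}

We postpone the proof to the end of the section and turn to the applications. The first is that (1) implies (3) in Theorem \ref{mainthm}, with a bound that does not depend on the dimension of the group.

\begin{thm}
\label{finthm}
For all $D$ and $k$ there is an $n$ such that if all simple factors of a compact Polish group $\Gamma$ have dimension at most $D$, then every $S \subseteq \Gamma$ with at least $n$ elements has an open domatic $k$-partition.
\end{thm}

\begin{proof}
Let $N$ be as in Lemma \ref{coordlem}. Let $B$ be the number given by Theorem \ref{lllthm} for $\U(N)$, $r=1$, and $k$. Let $n_1$ be the number given by Lemma \ref{keylem} for $N$, $B$, $r=1$, and $k$. Choose $n_0$ so that $e\,n_0^2\,k(1-1/k)^{n_0} \leq 1$, and let $n=n_0n_1^2$.

Suppose first that $S$ meets at least $n_0$ cosets of $\Gamma^0$. Since $\Gamma/\Gamma^0$ is profinite, there is a continuous finite quotient $K$ of $\Gamma$ in which the image of $S$ contains a set $F$ of size $n_0$. We now repeat the argument of \cite{EL}. Color $K$ uniformly at random with $k$ colors. The event that $Fx$ misses a color has probability at most $k(1-1/k)^{n_0}$, and is mutually independent of all but at most $n_0^2-1$ of the other such events. By the Local Lemma, $F$ has a domatic $k$-partition, which we can pull back to $\Gamma$.

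Otherwise, after a right translation, $S$ has at least $n_1^2$ points in $\Gamma^0$. Among them are either $n_1$ points in distinct cosets of $Z$, or $n_1$ points in a single coset, which we may translate into $Z$. Let $P$ be the set of these $n_1$ points. By Lemma \ref{coordlem}, the $P$-coordinates of degree $N$ separate the points of $P$. If one of them takes at least $B$ values on $P$, we are done by Theorem \ref{lllthm} and Lemma \ref{basic}(c). If not, we are done by Lemma \ref{keylem}.
\end{proof}

To get infinitely many colors, we repeatedly split a dominating set in two, keep one half as a color, and continue with the other. Hirschfeldt and Reitzes~\cite[Section 3]{HR} use this scheme, with a different notion of largeness, to build computable colorings with infinitely many colors. The use of compactness to pass from finite to infinite domatic partitions is due to Hou~\cite[Section 2.5]{Hou}.

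\begin{lem}
\label{splitlem}
Let $P \subseteq \Gamma$ be nonempty. Suppose that for any nonempty relatively open sets $P_0,\ldots,P_{r-1} \subseteq P$, there are two disjoint open sets that are both $P_i$-dominating for all $i<r$. Then $P$ has an open domatic $\aleph_0$-partition.
\end{lem}

\begin{proof}
Let $U$ be open and $P$-dominating. Each $x \in \Gamma$ has a neighborhood $O$ for which there is a nonempty relatively open $Q \subseteq P$ with $QO \subseteq U$. By compactness, there are nonempty relatively open $P_0,\ldots,P_{r-1} \subseteq P$ such that for each $x$ we have $P_ix \subseteq U$ for some $i$. Let $V$ and $V'$ be as in the hypothesis for these sets. If $P_ix \subseteq U$ then $P_ix$ meets both $U \cap V$ and $U \cap V'$. Thus $U$ contains two disjoint open $P$-dominating sets.

Let $U_0=\Gamma$, and for each $j$ choose disjoint open $P$-dominating sets $W_j,U_{j+1} \subseteq U_j$. The $W_j$ form the required partition.
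\end{proof}

\begin{thm}
\label{infthm}
If the simple factors of a compact Polish group $\Gamma$ have bounded dimension, then every $S \subseteq \Gamma$ with uncountable closure has an open domatic $\aleph_0$-partition.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(b), it is enough to find such a partition for a nonempty perfect set $P \subseteq \overline{S}$. We may shrink $P$ and translate it on the right. Recall that a continuous map from $P$ to a metrizable space is either constant or injective on some nonempty perfect subset of $P$.

Apply this fact to the map to $\Gamma/\Gamma^0$. In the injective case, apply Theorem \ref{houthm} to the image of $P$ in this zero-dimensional group, and pull back the resulting partition. So we may assume that $P \subseteq \Gamma^0$. Applying the same fact to the map to $\Gamma^0/Z$, we may assume that either the points of $P$ lie in distinct cosets of $Z$, or $P \subseteq Z$. By Lemma \ref{coordlem}, there are an $N$ and a family $\mathcal C$ of $P$-coordinates of degree $N$ that separates the points of $P$.

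Suppose there are a nonempty relatively open $Q \subseteq P$ and a $B$ such that $|\varphi(Q)| \leq B$ for all $\varphi \in \mathcal C$. Replace $P$ by a nonempty perfect subset of $Q$. Nonempty relatively open subsets of $P$ are infinite, so Lemma \ref{keylem} with $k=2$ gives the hypothesis of Lemma \ref{splitlem}.

Now suppose there are no such $Q$ and $B$. Let $P_0,\ldots,P_{r-1} \subseteq P$ be nonempty and relatively open, and let $n$ be given by Theorem \ref{lllthm} for the group $\U(N)^r$, this $r$, and $k=2$. Choose $\varphi_i \in \mathcal C$ with $|\varphi_i(P_i)| \geq n$. The map $(\varphi_0,\ldots,\varphi_{r-1}) : \Gamma \rightarrow \U(N)^r$ takes at least $n$ values on each $P_i$. So Theorem \ref{lllthm} and Lemma \ref{basic}(c) again give the hypothesis of Lemma \ref{splitlem}.
\end{proof}

Theorems \ref{negthm}, \ref{finthm}, and \ref{infthm} together yield Theorem \ref{mainthm}. Combining them with \cite[Theorem 2.1]{Hou} gives the exact range of validity of Hou's theorem.

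\begin{cor}
The conclusion of Theorem \ref{houthm} holds for all subsets of a compact Polish group if and only if the simple factors of the group have bounded dimension.
\end{cor}

It remains to prove Lemma \ref{keylem}. We will build a map from $\Gamma$ to a manifold $Y$ under which each translate of $F_i$ comes close to all the points of an orbit of a finite abelian group. The dimension of $Y$ will be only logarithmic in the size of this group, so general position will give us the colors.

We need three lemmas. The first is a variant of the familiar fact that a large $0$--$1$ matrix with distinct rows contains an identity, complemented identity, or triangular submatrix. (See e.g.\ \cite{BB}.)

\begin{lem}
\label{patternlem}
For all $B,r,m \geq 1$ there is an $n$ with the following property. Let $\mathcal C$ be a family of functions that separates the points of a set $P$, each taking at most $B$ values on $P$. Let $F_0,\ldots,F_{r-1} \subseteq P$ each have at least $n$ elements. Then there are $s^i_j \in F_i$ and $\varphi^i_j \in \mathcal C$, for $i<r$ and $j<m$, such that:
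\begin{enumerate}[\upshape (i)]
\item If $h \neq i$ then $\varphi^h_l(s^i_j)$ does not depend on $j$.
\item For each $i$ and $l$ there are $u^i_l \neq w^i_l$ such that $\varphi^i_l(s^i_j) \in \{u^i_l,w^i_l\}$ for all $j$, with $\varphi^i_l(s^i_l)=u^i_l$, and $\varphi^i_l(s^i_j)=w^i_l$ for all $j>l$.
\end{enumerate}
\end{lem}

\begin{proof}
By Ramsey's Theorem, choose $M$ so that every coloring of the triples from $\{0,\ldots,M-1\}$ with $2^{r^2}$ colors has a homogeneous set of size $3mr+B+2$. Let $n=2B^{rM}$, and let $F_{i,0}$ be a subset of $F_i$ of size $n$.

At stage $l<M$, we have sets $F_{i,l}$ of size at least $2B^{r(M-l)}$. For each $i$, choose $\psi^i_l \in \mathcal C$ that is not constant on $F_{i,l}$. Then let $F_{i,l+1}$ be a largest subset of $F_{i,l}$ on which all of $\psi^0_l,\ldots,\psi^{r-1}_l$ are constant. Let $z^i_l$ be the value of $\psi^i_l$ on $F_{i,l+1}$, and choose $t^i_l \in F_{i,l}$ with $\psi^i_l(t^i_l) \neq z^i_l$. Note that each $\psi^h_l$ is constant on $\{t^i_j : j>l\}$.

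Color each triple $j<j'<l$ by the set of pairs $(h,i)$ with $\psi^h_l(t^i_j)=\psi^h_l(t^i_{j'})$, and let $H$ be a homogeneous set of size $3mr+B+2$. For each $(h,i)$, the function $\psi^h_{\max H}$ takes the same value on two of the points $t^i_j$ with $j \in H$ and $j<\max H$. So the color of $H$ contains every pair. In other words, for $l \in H$, each $\psi^h_l$ is also constant on $\{t^i_j : j \in H,\ j<l\}$.

Choose blocks $H_0<\cdots<H_{r-1}$ in $H$, each of size $3m$. We will take the $s^i_j$ and $\varphi^i_j$ from among the $t^i_l$ and $\psi^i_l$ with $l \in H_i$, which ensures (i). Call $l \in H_i$ \emph{flat} if $\psi^i_l(t^i_j)=z^i_l$ for all $j \in H_i$ with $j<l$. If $H_i$ has flat elements $l_0<\cdots<l_{m-1}$, let $s^i_j=t^i_{l_j}$ and $\varphi^i_j=\psi^i_{l_j}$. Then $\varphi^i_l$ takes one value at $s^i_l$ and a single different value at all the other $s^i_j$. Otherwise, $H_i$ has nonflat elements $l_0<\cdots<l_{2m-1}$, and we let $s^i_j=t^i_{l_{2j}}$ and $\varphi^i_j=\psi^i_{l_{2j+1}}$. Then $\varphi^i_l(s^i_j)$ takes one value for $j \leq l$ and a different one for $j>l$. In both cases (ii) holds.
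\end{proof}

The second lemma replaces a sphere by a group. We can then multiply any number of maps together without increasing the dimension of the target.

\begin{lem}
\label{taulem}
Let $\omega$ be a root of unity and let $N \geq 1$. There are an $M$ and a continuous map $\tau : S^{2N-1} \rightarrow \U(M)$ such that $\tau(\omega v)=\omega\tau(v)$ for all $v \in S^{2N-1} \subseteq \mathbb C^N$.
\end{lem}

\begin{proof}
Let $X=S^{2N-1}/\langle\omega\rangle$. Let $\lambda$ be the complex line bundle over $X$ whose sections are the functions $u$ on the sphere with $u(\omega v)=\omega u(v)$. The rational cohomology of $X$ vanishes in positive even degrees, so by the Chern character isomorphism the reduced group $\widetilde K^0(X)$ is finite. Let $M \geq N$ be a multiple of its order. Then $\lambda^{\oplus M}$ is stably trivial. Since $\dim X<2M$, it is trivial, by the stability theorem for vector bundles \cite{Hus}. An orthonormal frame for this bundle gives the columns of $\tau$.
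\end{proof}

The third is the general position argument.

\begin{lem}
\label{signlem}
Let a finite group $A=A_0 \times \cdots \times A_{r-1}$ act freely and smoothly on a closed manifold $Y$, where $|A_i|>\dim Y+1$ for all $i$. Then there is a continuous $f : Y \rightarrow \mathbb R$ that takes both positive and negative values on every orbit of every $A_i$.
\end{lem}

\begin{proof}
By freeness and compactness, there is a finite-dimensional space $W_0$ of smooth functions on $Y$ such that every real function on an $A$-orbit is the restriction of a member of $W_0$. Let $E_i$ be the operator of averaging over $A_i$. These operators are commuting projections. Let $W$ be the image of $W_0$ under $\prod_i(1-E_i)$. Each $f \in W$ sums to zero over each $A_i$-orbit.

Fix $i$ and $y$. We claim that every function $u_i : A_i \rightarrow \mathbb R$ with sum zero has the form $b \mapsto f(by)$ for some $f \in W$. For $h \neq i$, choose $u_h : A_h \rightarrow \mathbb R$ with sum zero and $u_h(1)=1$. Choose $f_0 \in W_0$ with $f_0(b_0 \cdots b_{r-1}y)=\prod_h u_h(b_h)$ whenever $b_h \in A_h$ for all $h$. Applying $\prod_h(1-E_h)$ to $f_0$ does not change its values on $Ay$, which proves the claim.

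It follows that the pairs $(f,y)$ for which $f$ vanishes on $A_iy$ form a submanifold of $W \times Y$ of dimension $\dim W+\dim Y-(|A_i|-1)<\dim W$. Its projection to $W$ has measure zero. Any $f$ outside these $r$ projections works, since it has sum zero on each $A_i$-orbit without vanishing on it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{keylem}]
We may assume that $k \geq 2$. We first set up a model for each tuple $\mathbf p=(p_0,\ldots,p_{r-1})$ of primes, making choices that depend only on $\mathbf p$, $N$, and $k$. Let $\omega_i$ be a primitive $p_i$th root of unity, and let $\tau_i : S^{2N-1} \rightarrow \U(M_i)$ be as in Lemma \ref{taulem} for $\omega_i$. Choose $a$ with $2^a>1+a\sum_i M_i^2$, and $t$ with $2^t \geq k$. Apply Lemma \ref{signlem} to the manifold $\prod_i \U(M_i)^a$, with $\langle\omega_i\rangle^a$ acting on the $i$th factor by scalar multiplication, to obtain a function $f$.

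Let $d=at$, let $Y=\prod_i \U(M_i)^d$, and let $A_i=\langle\omega_i\rangle^d$ act on the $i$th factor. View $Y$ as the $t$th power of the domain of $f$. Prescribing the sign of $f$ on each of the $t$ entries gives $2^t$ disjoint open subsets of $Y$, each of which meets every orbit of every $A_i$. Let $V_0,\ldots,V_{k-1}$ be $k$ of them.

Give $Y$ the metric obtained by taking the maximum of the operator norm distances over all matrix entries of the tuple. By compactness, there is an $\eta>0$ such that for all $i$ and $c$, every $A_i$-orbit contains a point whose closed $\eta$-ball lies in $V_c$. Let $m_i=|A_i|$. By uniform continuity, there is a $\delta(\mathbf p)>0$ such that
\begin{equation}
\label{tolerance}
\|\tau_i(\xi v)-\omega_i\tau_i(v)\| \leq \frac{\eta}{p_im_i}
\end{equation}
for all $i$, all $v$, and all $\xi$ with $|\xi|=1$ and $|\xi-\omega_i|<\delta(\mathbf p)$.

\medskip

\noindent\emph{Claim.} Suppose we have $s^i_j \in F_i$ and $\varphi^i_j \in \mathcal C$, for $i<r$ and $j<m_i$, satisfying (i) and (ii) of Lemma \ref{patternlem}. Suppose also that each matrix $g^i_l=u^i_l(w^i_l)^{-1}$ has an eigenvalue some positive power of which is at distance less than $\delta(\mathbf p)$ from $\omega_i$. Then the required $k$ open sets exist.

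\medskip

To prove the claim, fix $i$ and drop the superscripts. By (ii), we have $\varphi_l(s_j)=g_l^{e(l,j)}w_l$, where $e(l,j) \in \{0,1\}$, $e(l,l)=1$, and $e(l,j)=0$ for $j>l$. Since this matrix of exponents is unitriangular, we can choose $n_l=(n_{l,b})_{b<d} \in \{0,\ldots,p_i-1\}^d$ for $l<m_i$ so that the elements
\[
\alpha_j=\Bigl(\omega_i^{\sum_l e(l,j)n_{l,b}}\Bigr)_{b<d} \qquad (j<m_i)
\]
list all of $A_i$.

Choose a unit row vector $v_l$, an eigenvalue $\zeta_l$, and an integer $q_l \geq 1$ such that $v_lg_l=\zeta_lv_l$ and $\xi_l=\zeta_l^{q_l}$ is at distance less than $\delta(\mathbf p)$ from $\omega_i$. For $z \in S^{2N-1}$, let $z^{[q]}$ be the result of multiplying the argument of each entry of $z$ by $q$ while keeping its modulus. This defines a continuous self-map of the sphere, and $(\zeta z)^{[q]}=\zeta^qz^{[q]}$ when $|\zeta|=1$. Let
\[
\kappa_l(x)=(v_l\varphi_l(x))^{[q_l]} \quad\text{and}\quad \kappa'_l(x)=(v_lw_l\varphi_l(x))^{[q_l]}.
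\]
Since $\varphi_l$ is a $P$-coordinate, $\kappa_l(s_jx)=\xi_l^{e(l,j)}\kappa'_l(x)$. Define $\Theta_i : \Gamma \rightarrow \U(M_i)^d$ by
\[
\Theta_i(x)=\Bigl(\prod_{l<m_i}\tau_i(\kappa_l(x))^{n_{l,b}}\Bigr)_{b<d},
\]
with the factors in increasing order of $l$. Define $\Theta'_i$ in the same way from the $\kappa'_l$. Each entry is a product of fewer than $p_im_i$ unitary matrices, and scalars commute with all of them. So by (\ref{tolerance}), the distance from $\Theta_i(s_jx)$ to $\alpha_j\Theta'_i(x)$ is at most $\eta$.

Now let $\Theta=(\Theta_0,\ldots,\Theta_{r-1}) : \Gamma \rightarrow Y$, and fix $i$ and $x$. For $h \neq i$, the matrix $\varphi^h_l(s^i_jx)=\varphi^h_l(s^i_j)\varphi^h_l(x)$ does not depend on $j$, by (i). Hence neither does $\Theta_h(s^i_jx)$. Thus there is a $y \in Y$ such that $\Theta(s^i_jx)$ is at distance at most $\eta$ from $\alpha_jy$ for all $j<m_i$. By the choice of $\eta$, the set $\Theta(F_ix)$ meets every $V_c$. So the sets $\Theta^{-1}(V_c)$ are as required, which proves the claim.

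We finish by choosing the primes. An eigenvalue of small order will give an exact prime root of unity, and one of large order will give an approximation to $-1$. The needed accuracy depends on all the primes, so we look for a gap between the small and large orders.

Let $R_0=2$. For $c \leq r$, choose an integer $R_{c+1}>R_c$ such that $\pi/R_{c+1}<\delta(\mathbf p)$ for all $\mathbf p$ with entries at most $R_c$. Let $m^*$ bound all the $m_i$ associated with tuples whose entries are at most $R_r$. Let $n$ be given by Lemma \ref{patternlem} for $B$, $r$, and $m=m^*R_{r+1}$. Then $n$ depends only on $N$, $B$, $r$, and $k$.

Given $F_0,\ldots,F_{r-1}$, take $s^i_j$ and $\varphi^i_j$ as in that lemma. Since $g^i_l$ is unitary and not the identity, it has an eigenvalue $\zeta^i_l \neq 1$. Let $o^i_l$ be the minimum of $R_{r+1}+1$ and the (possibly infinite) order of $\zeta^i_l$. There are $R_{r+1}$ possible values, so for each $i$ there are $m^*$ indices $l$ for which $o^i_l$ has a common value $o_i$. Conditions (i) and (ii) are preserved if, for each $i$, we restrict both points and coordinates to a subset of the indices. So we may keep only these indices.

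Of the $r+1$ intervals $(R_c,R_{c+1}]$ with $c \leq r$, one contains no $o_i$. Fix such a $c$. If $o_i \leq R_c$, let $p_i$ be a prime divisor of $o_i$. Then $\omega_i$ is a power of each $\zeta^i_l$. If $o_i>R_{c+1}$, let $p_i=2$. Then each $\zeta^i_l$ has order greater than $R_{c+1}$, and so has a positive power within $\pi/R_{c+1}$ of $\omega_i=-1$. All entries of $\mathbf p$ are at most $R_c$, so $\pi/R_{c+1}<\delta(\mathbf p)$ and $m_i \leq m^*$ for all $i$. After keeping $m_i$ indices for each $i$, we can apply the claim.
\end{proof}

\section{A Borel Action without Domatic Partitions}
\label{borel}

In this section, we answer Hou's question about countable groups. A \emph{sinkless orientation} of a graph is an orientation in which every vertex has an outgoing edge. We rely on the following result.

\begin{thm}[Weilacher, see {\cite[Theorem 4.5]{Hou}}]
\label{weilacher}
There is an acyclic $\aleph_0$-regular simple Borel graph on a standard Borel space that has a Borel bipartition but no Borel sinkless orientation.
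\end{thm}

We would like to realize the set of edges at each vertex as a set $Sx$ in a free action. We cannot do so exactly, since any one element of $S$ would then select a different edge for each vertex, and so give a sinkless orientation. However, one additional point in each such set is enough.

\begin{thm}
\label{borelthm}
Let $\Gamma$ be the free product of countably infinitely many groups of order $2$, and let $S=\{a_0,a_1,\ldots\}$ be the set of their generators. There is a free Borel action of $\Gamma$ on a standard Borel space with no Borel domatic $3$-partition for $S$.
\end{thm}

\begin{proof}
Take a graph as in Theorem \ref{weilacher}, with vertex set $X=L \sqcup R$ and edge set $E$. Let $E_v$ be the set of edges at $v$. By the Lusin--Novikov Theorem, we can list each $E_v$ without repetitions as $e_{v,0},e_{v,1},\ldots$, in a Borel way.

Let $\lambda(e)$ be the position of $e$ in the list of its endpoint in $L$. For each $v \in R$, recursively let $\rho(e_{v,n})$ be the least number that differs from $\lambda(e_{v,n})$ and from all $\rho(e_{v,m})$ with $m<n$. Then $\rho : E \rightarrow \mathbb N$ is Borel, and is injective on $E_v$ for each $v \in R$. Furthermore, $\rho(E_v)$ omits at most one number. For if it omitted $b<b'$, then one of these two numbers would be available at every step, so all the infinitely many values of $\rho$ on $E_v$ would be less than $b'$.

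Let $H$ be the graph on $X \sqcup E$ that joins each $e \in E$ to its two endpoints. Label the edge to the endpoint in $L$ by $\lambda(e)$, and the edge to the endpoint in $R$ by $\rho(e)$. Then $H$ is acyclic, and the edges at each of its vertices have distinct labels.

Let $\Omega$ be the set of pairs $(z,w)$ such that $z \in X \sqcup E$ and $w$ is a finite sequence of natural numbers with no two consecutive entries equal, whose first entry, if any, is not the label of an edge at $z$. Identify $z$ with $(z,\emptyset)$. If an edge labeled $i$ joins $z$ to $z'$, let $a_iz=z'$. In all other cases, let $a_i$ act on $(z,w)$ by deleting the last entry of $w$ if that entry is $i$, and by appending $i$ otherwise. Each $a_i$ acts as a Borel involution, so we have a Borel action of $\Gamma$ on $\Omega$. Its Schreier graph is obtained from $H$ by attaching trees, so it is acyclic. A nonempty reduced word traces out a nonbacktracking path in this graph, and hence the action is free.

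For $v \in L$ we have $Sv=E_v$. For $v \in R$, the set $Sv$ consists of $E_v$ and at most one other point. Suppose that $D_0$, $D_1$, and $D_2$ are disjoint Borel $S$-dominating sets. Orient $e \in E$ from $L$ to $R$ if $e \in D_0$, and from $R$ to $L$ otherwise. Each $v \in L$ has an edge in $D_0$, which is outgoing. If $v \in R$ then $Sv$ contains a point of $D_1$ and a point of $D_2$. At least one of these is in $E_v$, and is an outgoing edge. So we have a Borel sinkless orientation, contrary to the choice of the graph.
\end{proof}

Following \cite{BF}, call a continuous action on a compact Hausdorff space \emph{$S$-minimal} if $Sx$ is dense for every $x$. In such a space every nonempty open set is $S$-dominating, which gives us one further consequence.

\begin{cor}
The action in Theorem \ref{borelthm} has no Borel equivariant map to an $S$-minimal action with at least three points.
\end{cor}

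\section{Open Questions}
\label{questions}

We close with some questions that our arguments do not settle. The proof of Theorem \ref{borelthm} needs a third color to make up for the additional point.

\begin{q}
Let $S$ be an infinite subset of a countable group. Does every free Borel action of the group have a Borel domatic $2$-partition for $S$?
\end{q}

The bound in Theorem \ref{finthm} comes from Ramsey's Theorem and from moduli of continuity that we have not estimated. For finite groups, the Local Lemma gives $O(k \log k)$.

\begin{q}
For fixed $D$, can we take $n=O(k\log k)$ in Theorem \ref{finthm}? How does the least possible $n$ grow with $D$ when $k=2$?
\end{q}

Theorem \ref{lllthm} handles several sets at once. We proved the analogous statement only when the sets behave alike with respect to the coordinates, which was enough for Theorem \ref{infthm}.

\begin{q}
Suppose that the simple factors of $\Gamma$ have bounded dimension. Do any finitely many infinite subsets of $\Gamma$ have a common open domatic $2$-partition?
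\end{q}

Finally, Theorem \ref{mainthm} classifies groups rather than sets. A group with simple factors of unbounded dimension still has many sets with open domatic $\aleph_0$-partitions, for instance those whose closure has uncountable image in a Lie quotient.

\begin{q}
Which closed subsets of $\prod_{n \geq 2}\SU(n)$ have open domatic $\aleph_0$-partitions?
\end{q}

\end{document}
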